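\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SO}{\mathit{SO}}
\newcommand{\lo}{\looparrowright}
\newcommand{\dic}{\mathrm{Dic}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\df}{def}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\title[Immersions of spheres associated with space forms]{Immersions of the $n$-sphere into $(n+1)$-space associated with spherical space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\sloppy
\begin{abstract}
For every $n\ge2$ and every finite group $\Gamma$, we determine the regular homotopy classes of immersions $S^n\lo\R^{n+1}$ that contain an immersion factoring through a quotient $S^n/\Gamma$. For $n=3$ we find all Smale invariants obtained from each spherical space form, extending the computations of Kinjo and Tanabe for Dynkin diagrams. The class $(a,b)$ contains a cyclic $d$-fold cover exactly when $d$ divides $a+1$ and $b(b-1)$ is a square modulo $d$. For odd $n\ge5$ the answer depends on the immersion only through its normal degree and one mod $p$ Hopf invariant. The proofs use $K$-theory and surgery.
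\end{abstract}
\maketitle

\section{Introduction}\label{sec:intr}
Many explicit immersions of $S^3$ into $\R^4$ have the form $\kappa\circ\pi$, where $\pi\colon S^3\to M$ is a covering and $\kappa$ is an immersion of $M$. Milnor \cite{milnor1} used $M=\R P^3$ to obtain an even normal degree, and Melikhov \cite{melikhov} used the quaternion space to obtain a nonzero stable Hopf invariant. Ekholm and Takase \cite{e-t} found the Smale invariants of a family with $M=L(2k,1)$. Kinjo \cite{kinjo} took for $M$ the boundary of an immersed plumbing along the Dynkin diagram $A_{k-1}$ or $D_{k+2}$, and obtained the Smale invariants $(k^2-1,0)$ and $(4k^2+12k-1,0)$. Tanabe \cite{tanabe}, using work of N\'emethi and Pint\'er \cite{n-p}, added the values $(167,0)$, $(383,0)$ and $(1079,0)$ for $E_6$, $E_7$ and $E_8$.
In this paper we treat all immersions of all space forms, in every dimension, and determine which regular homotopy classes arise.

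We call $f\colon S^n\lo\R^{n+1}$ \emph{$\Gamma$-invariant} if $f=\kappa\circ\pi$, where $\pi\colon S^n\to S^n/\Gamma$ is the quotient map of some free smooth action of $\Gamma$ and $\kappa$ is an immersion. We call $f$ a \emph{$d$-fold cover} if this holds for some $\Gamma$ of order $d$. Freeness is no restriction, since a diffeomorphism $g$ with $f\circ g=f$ has an open and closed fixed set. Throughout, $d=|\Gamma|$.

The Smale invariant $\Omega(f)\in\pi_n(\SO_{n+1})$ classifies immersions up to regular homotopy. We write $D(f)$ for the normal degree and $[f]\in\pi_n^S$ for the bordism class. For $n=3$ we identify $\R^4$ with the quaternions $\HH$. As in \cite{e-t,kinjo,tanabe}, the elements $(1,0)$ and $(0,1)$ of $\pi_3(\SO_4)\cong\Z\oplus\Z$ are the maps sending $x\in S^3$ to $y\mapsto xy$ and to $y\mapsto xyx^{-1}$. If $\Omega(f)=(a,b)$, then
\begin{equation}\label{eq:ab}
D(f)=a+1,\qquad H(f)=-2(a+2b),\qquad [f]=a+2b\in\Z_{24}\cong\pi_3^S,
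\end{equation}
where $H$ is the Hirzebruch defect (see \cite{k-m,e-t}).

Let $\Gamma\subset\SO_4$ be a finite group acting freely on $S^3$. A \emph{lift} of $\Gamma$ is a pair of homomorphisms $l,r\colon\Gamma\to S^3$ with $g(y)=l(g)\,y\,r(g)^{-1}$. Lifts exist, as we shall see, and freeness means that $\re l(g)\ne\re r(g)$ for $g\ne1$. Put
\[
\df(\Gamma)=\sum_{g\ne1}\frac{\re r(g)+\re l(g)}{\re r(g)-\re l(g)},\qquad
\beta(l,r)=\sum_{g\ne1}\frac{\re r(g)-1}{\re l(g)-\re r(g)}.
\]
The first sum does not depend on the lift, and the second is an integer by Lemma~\ref{lem:degree}.

\begin{thm}\label{thm:three}
Let $\Gamma\subset\SO_4$ be a finite group acting freely on $S^3$, with quotient map $\pi\colon S^3\to M$.
\begin{enumerate}[(a)]
\item For every $\kappa\colon M\lo\R^4$, the Smale invariant $(a,b)$ of $\kappa\circ\pi$ is given by
\[
a=dD(\kappa)-1,\qquad a+2b=-\tfrac12\bigl(dH(\kappa)+3\df(\Gamma)\bigr).
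\]
If $\kappa$ bounds an orientation-preserving immersion of a compact $4$-manifold $W$, then $D(\kappa)=\chi(W)$ and $H(\kappa)=-3\sigma(W)$.
\item A pair $(a,b)$ is the Smale invariant of $\kappa\circ\pi$ for some $\kappa$ if and only if
\[
a\equiv-1\quad\text{and}\quad b\equiv\beta(l,r)\pmod d
\]
for some lift $(l,r)$ of $\Gamma$.
\item The classes $[\kappa\circ\pi]$ form one coset of $d\pi_3^S$. This coset always contains a generator of $\pi_3^S$, and it consists of generators if and only if $6\mid d$.
\end{enumerate}
\end{thm}

Part (a) is a direct consequence of the covering formula of Kirby and Melvin \cite{k-m} and the $G$-signature theorem. It contains the values of Kinjo and Tanabe (Example~\ref{ex:ade}). Our main result is the following classification.

\begin{thm}\label{thm:main}
Let $f\colon S^n\lo\R^{n+1}$ be an immersion, where $n\ge2$, and let $d>1$.
\begin{enumerate}[(a)]
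\item Let $n=3$ and $\Omega(f)=(a,b)$. Then $f$ is regularly homotopic to a $\Z_d$-invariant immersion if and only if
\[
d\mid a+1\quad\text{and}\quad b(b-1)\text{ is a square modulo }d.
\]
It is regularly homotopic to a $d$-fold cover if and only if either this condition holds, or $16\mid d$, $d\mid a+1$ and $b(b-1)\equiv d/2\pmod d$.
\item Let $n$ be even. Then $f$ is regularly homotopic to a $d$-fold cover if and only if $d=2$ and $n\in\{2,6\}$.
\item Let $n=2m-1\ge5$, and let $\Gamma$ be a group of order $d$. Then $f$ is regularly homotopic to a $\Gamma$-invariant immersion if and only if the following hold:
\begin{enumerate}[(i)]
\item $d$ divides $D(f)$;
\item $4\nmid d$, and every odd prime divisor of $d$ is at least $m$;
\item if $p=m+1$ is a prime divisor of $d$, then the $p$-primary component of $[f]$ is nonzero;
\item $\Gamma$ is cyclic, or $m$ is prime and the cohomology of $\Gamma$ has period $2m$.
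\end{enumerate}
In particular, $f$ is regularly homotopic to a $d$-fold cover if and only if {\rm(i)--(iii)} hold.
\end{enumerate}
\end{thm}

For example, the class $(2,2)$ in dimension $3$ has normal degree $3$ but contains no multiple cover. In dimension $5$, a class contains a $d$-fold cover as soon as $d$ divides its normal degree. Nonlinear actions are needed for this, since every lens space $L(5;q_1,q_2,q_3)$ has $p_1\ne0$. Proposition~\ref{prop:fixed} describes the classes obtained from one fixed action in dimensions $n\ge5$.

Part (b) is essentially classical and is included for completeness. The closest earlier work on (c) concerns the existence of stably parallelizable quotients. Ewing, Moolgavkar, Smith and Stong \cite{emss} settled this for lens spaces with fundamental group of prime order. For an odd prime $p$, Kwak showed that some free $\Z_p$-action on a homotopy $(2m-1)$-sphere has a stably parallelizable quotient if and only if $m\le p$ (see \cite{kwak,kwak-park}). For Theorem~\ref{thm:main} we must also treat all groups, obtain the standard sphere, and prescribe its framing.

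Section~\ref{sec:fr} translates the problem into one about framings and computes the degrees of equivariant maps of $S^3$. Section~\ref{sec:surg} collects the tools from $K$-theory and surgery. The theorems are proved in Section~\ref{sec:proof}.

\section{Framings and Smale invariants of coverings}\label{sec:fr}
\subsection{Smale invariants in terms of framings}
A \emph{framing} of a closed oriented $n$-manifold $M$ is a homotopy class of oriented trivializations of $\epsilon^1\oplus TM$. A \emph{stable framing} is defined in the same way after adding further trivial summands. By the Smale--Hirsch theorem \cite{hirsch}, regular homotopy classes of immersions $M\lo\R^{n+1}$ correspond bijectively to framings. Every stable framing comes from a framing, because $\SO/\SO_{n+1}$ is $n$-connected.

The outward normal identifies $\epsilon^1\oplus TS^n$ with $S^n\times\R^{n+1}$. The framing of $f\colon S^n\lo\R^{n+1}$ is then a map $S^n\to\SO_{n+1}$, whose class is $\Omega(f)$. Its image in $\pi_n(\SO)$ is the \emph{stable class} of $f$, and $[f]$ is the framed bordism class of $S^n$ with this framing.

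Let $n$ be odd, and let $\ev\colon\pi_n(\SO_{n+1})\to\pi_n(S^n)=\Z$ be induced by evaluation at a point $x_0$. We use the following standard facts (see \cite[\S23]{steenrod} and \cite{a-a}).
\begin{itemize}
\item $D(f)=1+\ev\Omega(f)$, and $\ev$ takes odd values exactly when $n=1,3,7$.
\item The map $\pi_n(\SO_{n+1})\to\pi_n(\SO)$ is onto. Its kernel is generated by the class $\tau$ of $x\mapsto R_xR_{x_0}$, where $R_x$ is the reflection in $x^\perp$, and $\ev\tau=\pm2$.
\item A free action on $S^n$ preserves orientation. If the group is cyclic, the quotient is homotopy equivalent to a lens space \cite[\S14E]{wall-book}.
\end{itemize}
For $n=7$, the reduction of $\ev$ modulo $2$ therefore factors nontrivially through $\pi_7(\SO)\cong\Z$. This group maps onto $\pi_7^S\cong\Z_{240}$, so
\begin{equation}\label{eq:parity}
D(f)\text{ is even}\iff\text{the stable class of $f$ is odd}\iff[f]\notin2\pi_7^S .
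\end{equation}

For a covering $\pi\colon S^n\to M$ of degree $d$ we have $D(\kappa\circ\pi)=dD(\kappa)$. Changing the framing of $M$ by a map $h\colon M\to\SO_{n+1}$ adds $[h\circ\pi]$ to $\Omega(\kappa\circ\pi)$.

\begin{lem}\label{lem:destab}
Let $n=2m-1$, and let $\pi\colon S^n\to M$ be the quotient map of a free $\Gamma$-action. Assume that $d$ is odd, or that $\Gamma$ is cyclic and $d\equiv2\pmod4$. If $d\mid D(f)$ and the stable framing of $f$ is pulled back from $M$, then $f$ is regularly homotopic to $\kappa\circ\pi$ for some immersion $\kappa$.
\end{lem}
\begin{proof}
Choose $\kappa$ inducing the given stable framing of $M$. Then $\Omega(f)-\Omega(\kappa\circ\pi)=j\tau$ for some $j$, and comparing normal degrees gives $d\mid2j$. Using a map $M\to S^n$ of degree one followed by $\tau$, we can add any multiple of $d\tau$ to $\Omega(\kappa\circ\pi)$. This suffices if $d$ is odd.

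If $d$ is even, identify $M$ up to homotopy with a lens space. Raising each complex coordinate to the power $d/2$ and normalizing gives a map $M\to\R P^n$. Its lift to $S^n$ has degree $\pm(d/2)^m$, an odd multiple of $d/2$. Since $x\mapsto R_xR_{x_0}$ factors through $\R P^n$, we can now add any multiple of $(d/2)\tau$.
\end{proof}

\subsection{Degrees of equivariant maps}
Let $\Gamma\subset\SO_4$ act freely on $S^3$, with a lift $(l,r)$. For a homomorphism $\lambda\colon\Gamma\to S^3$, call $\psi\colon S^3\to S^3$ \emph{$\lambda$-equivariant} if $\psi(gx)=\lambda(g)\psi(x)$. The next lemma is an instance of the usual $K$-theoretic congruence for equivariant degrees.

\begin{lem}\label{lem:degree}
The degrees of the $\lambda$-equivariant maps form exactly one residue class $\delta(\lambda)$ modulo $d$, and
\[
\delta(\lambda)\equiv-\sum_{g\ne1}\frac{\re\lambda(g)-1}{\re l(g)-\re r(g)}\pmod d .
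\]
If $\varepsilon\colon\Gamma\to\{\pm1\}$ is a homomorphism, then $\delta(\varepsilon\lambda)=\delta(\varepsilon)+\delta(\lambda)$ and $2\delta(\varepsilon)=0$.
\end{lem}
\begin{proof}
The maps in question are the sections of a principal $S^3$-bundle over the $3$-manifold $S^3/\Gamma$, and such a bundle is trivial. So they exist, and any two differ by right multiplication by an arbitrary map that factors through $S^3/\Gamma$. Degrees add under pointwise multiplication. This proves the first and last assertions.

Let $\HH_{l,r}$ be $\HH$ with the action $y\mapsto lyr^{-1}$. Let $\HH_l$ be the complex representation $h\mapsto lh$, whose character is $2\re l$. Left multiplication by $y\in\HH_{l,r}$ is an equivariant family of maps $\HH_r\to\HH_l$. It defines the Thom class $U_{l,r}$, which freely generates $K_\Gamma(\HH_{l,r})$ over the representation ring \cite{atiyah-bp} and restricts to $\HH_l-\HH_r$ at the origin.

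Extend $\psi$ radially to $\HH_{l,r}\to\HH_{\lambda,1}$, and write $\psi^*U_{\lambda,1}=\theta U_{l,r}$ for a virtual character $\theta$. Forgetting the action gives $\theta(1)=\deg\psi$. Restricting to the origin gives $\re\lambda-1=\theta\cdot(\re l-\re r)$. The formula follows because $\sum_g\theta(g)$ is divisible by $d$.
\end{proof}

By its definition, $\delta$ is compatible with restriction to subgroups.

\section{Framed space forms and surgery}\label{sec:surg}
We use the following part of Serre's computation of the stable stems:
\begin{equation}\label{eq:stems}
(\pi_i^S)_{(p)}=\begin{cases}\Z_p&(i=2p-3),\\0&(0<i<4p-5,\ i\ne2p-3),\end{cases}
\qquad p\text{ an odd prime}.
\end{equation}
The nonzero group is detected by the Steenrod operation $P^1$.

\subsection{Restrictions on the order}
The argument below follows the proof of the Hopf invariant theorem by Adams and Atiyah \cite{a-a}.

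\begin{lem}\label{lem:K}
Let $Y$ be a lens space $L(c;q_1,\dots,q_m)$, or let $c=2$, $q_i=1$ and $Y=\R P^{2m-2}$. Let $t$ be the canonical flat complex line bundle on $Y$. Suppose that $V=t^{q_1}\oplus\dots\oplus t^{q_m}$ is stably fibre homotopy trivial. Then $m\le c$ if $c$ is an odd prime, and $m\in\{1,2,4\}$ if $c=2$. Moreover $(c,m)\ne(4,4)$.
\end{lem}
\begin{proof}
We have $K(Y)=\Z[t]/(t^c-1,(1-t)^m)$ by \cite[\S2.7]{atiyah-k}. For $k=c+1$, the Adams operation $\psi^k$ is the identity on this ring. It multiplies the Thom class $U$ of $V$ by
\[
\prod_i(1+t^{q_i}+\dots+t^{cq_i})=(1+N)^m,\qquad N=1+t+\dots+t^{c-1}.
\]
A fibre homotopy trivialization gives a Thom class $yU$, with $y$ a unit, which $\psi^k$ multiplies by $k^m$. Hence $(1+N)^m=k^m$ in $K(Y)$. Stabilizing $V$ only multiplies both sides by a power of $k$, and this can be cancelled since $\widetilde K(Y)$ is killed by a power of $c$. So there is a polynomial $\theta\in\Z[t]$ with
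\[
(c+1)^m-1=(1-\zeta)^m\theta(\zeta)\qquad\text{whenever }\zeta^c=1,\ \zeta\ne1 .
\]

Let $c=p$ be an odd prime, and let $p^v$ be the exact power of $p$ dividing $m$. Taking valuations gives $m\le(p-1)(v+1)$. This is impossible for $v\ge2$, and it gives $m\le p$ for $v\le1$. For $c=2$ we get $2^m\mid3^m-1$, so $m\in\{1,2,4\}$. For $c=m=4$ we get $\theta(-1)=39$ and $\theta(i)=-156$, which contradicts $\theta(-1)\equiv\theta(i)\pmod{1+i}$.
\end{proof}

\begin{lem}\label{lem:KP}
Let $p$ be an odd prime and $n=2p-3$. There is an isomorphism $\Lambda\colon H_n(B\Z_p)\to(\pi_n^S)_{(p)}$ with the following property. If $N$ is a closed stably framed $n$-manifold and $\widetilde N$ is the $p$-fold covering classified by $u\colon N\to B\Z_p$, then the $p$-primary component of $[\widetilde N]$ is $\Lambda(u_*[N])$.
\end{lem}
\begin{proof}
By \eqref{eq:stems} and the Atiyah--Hirzebruch spectral sequence, the $p$-primary part of the $n$th framed bordism group of $B\Z_p$ is $(\pi_n^S)_{(p)}\oplus H_n(B\Z_p)$. Both summands have order $p$. Passing to the covering is multiplication by $p$, hence zero, on the first summand. By the Kahn--Priddy theorem \cite{k-p}, it maps onto $(\pi_n^S)_{(p)}$. So it is an isomorphism on the second summand.
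\end{proof}

\subsection{Changing the universal covering}
Let $L_*$ denote the surgery obstruction groups for homotopy equivalences \cite{wall-book}. Recall that $L_{2m}(\Z)$ is $\Z$, detected by one eighth of the signature, for $m$ even, and is $\Z_2$ for $m$ odd. For cyclic groups of odd order, compare the next lemma with \cite[\S13A]{wall-book}.

\begin{lem}\label{lem:transfer}
If $m$ is even or $d$ is odd, the transfer $L_{2m}(\Z\Gamma)\to L_{2m}(\Z)$ is onto.
\end{lem}
\begin{proof}
The composite $L_{2m}(\Z)\to L_{2m}(\Z\Gamma)\to L_{2m}(\Z)$ is multiplication by $d$. This settles the case where $m$ is odd.

Let $m$ be even. Let $A$ be the matrix of the sum of four hyperbolic planes, and $E$ that of the form $E_8$. These forms are equivalent over the $p$-adic integers for every $p$. The equivalence has determinant $\pm1$, and we can make it $1$ using an automorphism of $A$. Since $SL_8(\Z)\to SL_8(\Z/2d)$ is onto, we may choose the basis so that $E=A+2dB$ with $B$ integral and symmetric.

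Put $N=\sum_{g\in\Gamma}g$. The matrix $A+2NB$ is even and hermitian over $\Z\Gamma$, with inverse $A^{-1}-2NE^{-1}BA^{-1}$. Split $\R\Gamma$ into $\R N$ and its orthogonal complement. On the first part the underlying real form is a positive multiple of $E$. On the second it is a sum of copies of $A$. So its signature is $8$.
\end{proof}

\begin{lem}\label{lem:change}
Let $n=2m-1\ge5$. Let $M$ be a closed stably framed $n$-manifold with fundamental group $\Gamma$ whose universal cover $\widetilde M$ is a homotopy sphere. Assume that $m$ is even or $d$ is odd. Let $\varphi$ be a stable framing of $S^n$ with
\[
[S^n,\varphi]-[\widetilde M]\in d\pi_n^S .
\]
Then there is a stably framed manifold $M'\simeq M$ whose universal cover is diffeomorphic, as a stably framed manifold, to $(S^n,\varphi)$.
\end{lem}
\begin{proof}
As $n$ is odd, every element of $\pi_n^S$ is represented by a stably framed homotopy sphere $\Sigma$ \cite[Theorem~6.6]{kervaire-milnor}. Replacing $M$ by $M\#\Sigma$ adds $d[\Sigma]$ to $[\widetilde M]$. We may therefore assume that there is a framed bordism $Z$ from $(S^n,\varphi)$ to $\widetilde M$. Its ends are homotopy spheres, so it has a surgery obstruction $z\in L_{n+1}(\Z)$.

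By Lemma~\ref{lem:transfer}, choose $x\in L_{n+1}(\Z\Gamma)$ with transfer $-z$. Wall's realization theorem \cite[Theorem~5.8]{wall-book} gives a normal cobordism $Y$, with obstruction $x$, from the identity of $M$ to a homotopy equivalence $M'\to M$. The bundle map extends the stable framing of $M$ over $Y$.

Now $Z\cup\widetilde Y$ is a framed bordism from $(S^n,\varphi)$ to $\widetilde M'$ with obstruction zero. Framed surgery in its interior turns it into an $h$-cobordism, which is a product since $n\ge5$. The product structure gives the required diffeomorphism and a homotopy between the stable framings.
\end{proof}

\section{Proof of main theorems}\label{sec:proof}
\subsection{Dimension three}
There are three steps:
\begin{enumerate}[(1)]
\item We compute the Smale invariants obtained from a given space form.
\item We specialize to cyclic groups and find the bordism classes.
\item We find the additional classes given by noncyclic groups.
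\end{enumerate}

\textit{Step 1.}
The formula for $a$ in Theorem~\ref{thm:three}(a) follows from \eqref{eq:ab}. By \cite[Theorems~2.2 and 2.5]{k-m}, the values of $D(\kappa)$ and $H(\kappa)$ for an immersed filling are as stated, and
\[
H(\kappa\circ\pi)=dH(\kappa)+3\sigma(\pi).
\]
Here $\sigma(\pi)$ is the signature defect: if a $\Gamma$-covering $\widetilde Y\to Y$ bounds $k$ copies of $\pi$, then
\[
k\sigma(\pi)=d\sigma(Y)-\sigma(\widetilde Y)=\sum_{g\ne1}\operatorname{Sign}(g,\widetilde Y).
\]
Close $\widetilde Y$ with $k$ negatively oriented unit balls of $\HH$. The rotation angles of $g$ on $\HH$ are $\alpha\mp\gamma$, where $\cos\alpha=\re l(g)$ and $\cos\gamma=\re r(g)$. By the $G$-signature theorem \cite{a-s}, each centre contributes
\[
\cot\frac{\alpha-\gamma}2\cot\frac{\alpha+\gamma}2=\frac{\cos\gamma+\cos\alpha}{\cos\gamma-\cos\alpha}.
\]
Thus $\sigma(\pi)=\df(\Gamma)$, and \eqref{eq:ab} gives Theorem~\ref{thm:three}(a).

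A framing of $M$ is represented by a map $\varphi\colon S^3\to\SO_4$ with $\varphi(gx)\circ g=\varphi(x)$. Since $S^3$ is simply connected, we can write $\varphi(x)y=u(x)^{-1}y\,v(x)$ with $u,v\colon S^3\to S^3$. The pair
\[
\bigl(u(gx)u(x)^{-1},\ v(gx)v(x)^{-1}\bigr)
\]
covers $g$, so it is independent of $x$. It defines a lift $(l,r)$ for which $u$ is $l$-equivariant and $v$ is $r$-equivariant. In particular lifts exist, because $M$ is parallelizable. Conversely, any lift and any such $u,v$ define a framing of $M$.

The class $(a,b)$ of $\varphi$ is given by $a+b=-\deg u$ and $b=-\deg v$. Lemma~\ref{lem:degree} gives $\delta(r)\equiv-\beta(l,r)$ and $\delta(l)-\delta(r)\equiv1$, and it allows $\deg u$ and $\deg v$ to be arbitrary in their residue classes. This proves Theorem~\ref{thm:three}(b). We record that
\begin{equation}\label{eq:b}
b\equiv-\delta(r),\qquad b-1\equiv-\delta(l)\pmod d .
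\end{equation}

\textit{Step 2.}
By Perelman's theorem \cite{m-t}, every free smooth action of a finite group on $S^3$ is conjugate to an orthogonal one. The conjugating diffeomorphism can be taken to preserve orientation, and it is then isotopic to the identity \cite{cerf}. So it suffices to consider subgroups of $\SO_4$.

Put $\zeta=e^{2\pi i/d}$. Up to conjugacy in $\SO_4$, a cyclic group acting freely is generated by
\[
z+wj\longmapsto\zeta z+\zeta^qwj,\qquad\gcd(q,d)=1 .
\]
Its lifts send the generator to $(\zeta^{t+1},\zeta^t)$, where $2t+1\equiv q\pmod d$. Take $t>0$, and take $q^*>0$ with $qq^*\equiv1\pmod d$. The normalization of $z+wj\mapsto z^t+w^{tq^*}j$ is $r$-equivariant and has degree $t^2q^*$. So the condition on $b$ is $t^2+b(2t+1)\equiv0$, that is,
\[
(t+b)^2\equiv b(b-1)\pmod d .
\]
Conversely, if $t$ solves this congruence, then $q=2t+1$ is prime to $d$, since a common prime factor would divide $t^2$. This proves the first assertion of Theorem~\ref{thm:main}(a).

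Now let $\Gamma$ be arbitrary. Two lifts differ by a homomorphism to $\{\pm1\}$, so $2\beta(l,r)$ is independent of the lift modulo $d$, by Lemma~\ref{lem:degree}. Hence $a+2b$ runs through exactly one residue class modulo $d$.

If $2\mid d$, then $a+2b$ is odd. If $3\mid d$, the cyclic case for a subgroup of order $3$ shows that $b\not\equiv2$, so $a+2b\equiv2b-1\not\equiv0\pmod3$. Thus $a+2b$ is a unit modulo $\gcd(d,24)$. Such a residue class always contains a unit modulo $24$, and it contains only units exactly when $6\mid d$. This proves Theorem~\ref{thm:three}(c).

\textit{Step 3.}
Suppose that $(a,b)$ contains a $\Gamma$-invariant immersion and that $b(b-1)$ is not a square modulo $d$. Let $(l,r)$ be the lift found in Step~1. By Step~2, $b(b-1)$ is a square modulo the order of each cyclic Sylow subgroup. The odd Sylow subgroups are cyclic, so the Sylow $2$-subgroup $P$ is generalized quaternion, and $b(b-1)$ is not a square modulo $|P|$.

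A free $4$-dimensional representation of $P$ is conjugate in $O_4$ to one given by left multiplication. So one of $l(P)$ and $r(P)$ lies in $\{\pm1\}$. The two cases are symmetric, and we assume it is $r(P)$. By \eqref{eq:b} and Lemma~\ref{lem:degree}, $2b(b-1)\equiv0\pmod{|P|}$. Since $0$ and $4$ are squares modulo $8$, we get
\[
|P|\ge16,\qquad b(b-1)\equiv|P|/2\pmod{|P|}.
\]

The involution of $P$ is a commutator, so $r$ kills it and $l$ is injective on $P$. Hence $l(\Gamma)$ is binary dihedral or binary octahedral, and its abelianization is a $2$-group. The group $r(\Gamma)\subset S^3$ has order not divisible by $4$, so it is cyclic. By Goursat's lemma, the index of $\Gamma$ in $l(\Gamma)\times r(\Gamma)$ is the order of a common quotient of the factors, and so is a power of $2$.

It follows that each odd Sylow subgroup $C$ of $\Gamma$ equals $l(C)\times r(C)$. As $C$ is cyclic, one factor is trivial, and \eqref{eq:b} gives $b(b-1)\equiv0\pmod{|C|}$. Therefore $16\mid d$ and $b(b-1)\equiv d/2\pmod d$.

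Conversely, suppose that these two conditions hold and that $d\mid a+1$. Interchanging $l$ and $r$ gives another free action, with $\beta(r,l)\equiv1-\beta(l,r)$. So we may assume that $b$ is even. Write $d=4ks$, where $s$ is the largest divisor of $d$ prime to $b$. Then $s$ is odd, $4\mid k$, $\gcd(4k,s)=1$, and
\[
b\equiv1\pmod s,\qquad b\equiv2k\pmod{4k}.
\]
Let $\dic_k=\langle e^{\pi i/k},j\rangle$ and $\Z_s=\langle e^{2\pi i/s}\rangle$. The element $(g,c)$ of $\Gamma=\dic_k\times\Z_s$ acts by $y\mapsto gyc^{-1}$, and this action is free since the two orders are coprime. Define $\varepsilon\colon\dic_k\to\{\pm1\}$ by $\varepsilon(e^{\pi i/k})=-1$ and $\varepsilon(j)=1$, and take the lift $(g,c)\mapsto(\varepsilon(g)g,\varepsilon(g)c)$.

On $\Z_s$ the map $l$ is trivial, so $\beta(l,r)\equiv1\pmod s$. Restricting to $\dic_k$ gives, modulo $4k$,
\[
\beta(l,r)\equiv-\sum_{\varepsilon(g)=-1}\frac2{1-\re g}
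=-2k-\sum_{\substack{0<\nu<2k\\ \nu\text{ odd}}}\frac1{\sin^2(\pi\nu/2k)}=-2k-k^2\equiv2k .
\]
Thus $b\equiv\beta(l,r)\pmod d$, and Theorem~\ref{thm:three}(b) completes the proof of Theorem~\ref{thm:main}(a).\qed

\begin{ex}\label{ex:ade}
Let $W$ be the positive definite plumbing along a Dynkin diagram with $\mu$ vertices, immersed as in \cite{kinjo}. Then $\partial W=S^3/\Gamma$, with $\Gamma\subset S^3$ acting by left multiplication. Summing $(1+\re g)/(1-\re g)$ gives
\[
\begin{array}{c|ccccc}
&A_{k-1}&D_{k+2}&E_6&E_7&E_8\\\hline
d&k&4k&24&48&120\\
3\df(\Gamma)&(k-1)(k-2)&4k^2+2&98&242&722
\end{array}
\]
In each case $3\df(\Gamma)=d(\mu-2)+2$. Since $\chi(W)=\mu+1$ and $\sigma(W)=\mu$, the Smale invariant is $(d(\mu+1)-1,0)$. These are the values of Kinjo and Tanabe.

Other even plumbings are treated in the same way. The chain with weights $-2,-4$ bounds $L(7,4)$, for which $\df(\Gamma)=2$, and it gives $(20,-22)$.
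\end{ex}

\subsection{The other dimensions}
We use throughout that the stable fibre homotopy type of the tangent bundle of a closed manifold is a homotopy invariant \cite{atiyah-thom}.

Let $n=2m-2$ be even. A nontrivial group acting freely has order $2$, and the quotient $M$ is homotopy equivalent to $\R P^n$. The normal bundle of an immersion $M\lo\R^{n+1}$ is the orientation line bundle $\xi$. So $(n+2)\xi$ is stably fibre homotopy trivial on $\R P^n$, and Lemma~\ref{lem:K} gives $n\in\{2,6\}$.

Conversely, $\R P^3$ and $\R P^7$ are parallelizable, so $\R P^2$ and $\R P^6$ immerse in codimension one \cite{hirsch}. Since $\pi_2(\SO_3)=\pi_6(\SO_7)=0$, there is only one regular homotopy class in these dimensions. This proves Theorem~\ref{thm:main}(b).

From now on $n=2m-1\ge5$. Suppose first that $f=\kappa\circ\pi$ is $\Gamma$-invariant. Condition (i) is clear. For every subgroup $C\subset\Gamma$, the quotient $S^n/C$ is stably framed by $\kappa$. Since $\Gamma$ contains no $\Z_2\times\Z_2$, Lemma~\ref{lem:K} gives (ii). The fundamental class of $S^n/\Z_p$ generates $H_n(B\Z_p)$, so Lemma~\ref{lem:KP} gives (iii).

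The cohomology of $\Gamma$ has period $2m$, and by (ii) all Sylow subgroups are cyclic. Hence $\Gamma=\Z_s\rtimes\Z_t$ with $\gcd(s,t)=1$. Its minimal period is $2e$, where $e$ is the order of the image of $\Z_t$ in $\operatorname{Aut}(\Z_s)$ \cite{swan}. Every involution of $\Gamma$ is central \cite{milnor2} and $4\nmid d$, so $e$ is odd. As $e$ divides both $m$ and $d$, condition (ii) forces $e=1$, or $e=m$ with $m$ prime. This is (iv).

Now assume (i)--(iv). By (i), $d$ is odd unless $n=7$, and in that case $\Gamma$ is cyclic by (iv). The construction has three steps:
\begin{enumerate}[(1)]
\item We construct a stably framed manifold $M$ with fundamental group $\Gamma$ whose universal cover is a homotopy sphere.
\item We arrange that $[f]-[\widetilde M]\in d\pi_n^S$.
\item We correct the universal cover and its framing.
\end{enumerate}

\textit{Step 1.}
If $\Gamma$ is cyclic, let $X=L(d;1,\dots,1,q)$, where $q$ will be chosen in Step~2. Otherwise $d$ is odd, and we use the theorem of Madsen, Thomas and Wall (\cite{mtw}; see also \cite{hambleton}). It states that a group with periodic cohomology and central involutions acts freely and smoothly on $S^{N-1}$ whenever $N$ is a multiple of twice its Artin exponent. This exponent is either the minimal period or half of it. It divides the order of the group, so in our case it is half the minimal period. Thus $\Gamma$ acts freely on $S^n$, and we let $X$ be the quotient.

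We claim that the normal bundle $\nu_X$ is stably fibre homotopy trivial. Its class lies in the finite abelian group $[X,BSG]$, and we examine one prime $p$ at a time.
\begin{itemize}
\item If $p\nmid d$, the covering $S^n\to X$ is an isomorphism on $p$-local cohomology, hence on $[-,BSG]_{(p)}$, and $\nu_X$ pulls back to a trivial bundle.
\item If $p=2$ divides $d$, the same argument applies to the covering $\R P^7\to X$ of odd degree, since $\R P^7$ is parallelizable.
\item If $p>m$, then $\pi_i(BSG)_{(p)}=0$ for $i\le n$ by \eqref{eq:stems}, so $[X,BSG]_{(p)}=0$.
\item If $p=m$ is odd, the only nonzero group $\pi_i(BSG)_{(p)}$ with $i\le n$ occurs for $i=2p-2$. So $[X,BSG]_{(p)}$ is detected by the class $w\in H^{n-1}(X;\Z_p)$ defined by $P^1U=wU$, where $U$ is the Thom class. The top class of the Thom space of $\nu_X$ is spherical. Thus $0=P^1(yU)=ywU$ for every $y\in H^1(X;\Z_p)$, because $P^1y=0$. Poincar\'e duality gives $w=0$.
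\end{itemize}
By (ii) these cases cover all primes, which proves the claim.

Consequently some normal invariant $\eta\in[X,G/O]$ represents a degree one normal map to $X$ with trivial target bundle. We use Wall's theorem \cite{wall-formulae}: the surgery obstruction of a normal map of closed manifolds with finite fundamental group vanishes if it vanishes on the covering corresponding to a Sylow $2$-subgroup. If $d$ is odd, that covering is $S^n$, and $L_n(\Z)=0$.

If $d$ is even, that covering is $\R P^7$. The groups $[X,G/O]$ and $\widetilde{KO}(X)$ are finite. The class of $\nu_X$ in the latter has odd order, because the $2$-primary part injects into $\widetilde{KO}(\R P^7)$. So we may replace $\eta$ by its component of odd order without changing the target bundle. It then pulls back to zero in $[\R P^7,G/O]$, which is a $2$-group since $\pi_7(G/O)=0$.

In both cases surgery yields a stably framed manifold $M$ with an orientation-preserving homotopy equivalence $M\to X$.

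\textit{Step 2.}
We examine $[f]-[\widetilde M]$ at each prime divisor $p$ of $d$. If $p$ is odd, then $p\ge m$, and \eqref{eq:stems} shows that $(\pi_n^S)_{(p)}=0$ unless $p=m+1$.

Let $p=m+1$. Then $m$ is even, so $\Gamma$ is cyclic and $\widetilde M/\Z_p\simeq L(p;1,\dots,1,q)$. There is a map $L(p;1,\dots,1)\to L(p;1,\dots,1,q)$ of degree $q$ over $B\Z_p$. So, as $q$ runs through the units modulo $d$, the fundamental class of $\widetilde M/\Z_p$ runs through all generators of $H_n(B\Z_p)$. By (iii) and Lemma~\ref{lem:KP}, we can choose $q$ so that $[f]$ and $[\widetilde M]$ have the same $p$-primary component.

Let $p=2$, so that $n=7$. Since $\pi_7(\SO)\to\pi_7^S$ is onto, there is a stable framing $\varphi'$ of $S^7$ with $[S^7,\varphi']=[\widetilde M]$. By Lemma~\ref{lem:change}, $\varphi'$ is induced by a $d$-fold cover $f'$. Both $D(f)$ and $D(f')$ are even. By \eqref{eq:parity}, $[f]-[\widetilde M]=[f]-[f']$ lies in $2\pi_7^S$.

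As $4\nmid d$, we conclude that $[f]-[\widetilde M]\in d\pi_n^S$.

\textit{Step 3.}
Apply Lemma~\ref{lem:change} to the stable framing of $f$. We obtain a free $\Gamma$-action on the standard sphere $S^n$ such that this stable framing is pulled back from the quotient. By (i) and Lemma~\ref{lem:destab}, $f$ is regularly homotopic to a $\Gamma$-invariant immersion. This finishes the proof of Theorem~\ref{thm:main}.\qed

\subsection{A fixed space form}
We end with the counterpart of Theorem~\ref{thm:three}(b) in higher dimensions. For $m=2k$, let $P(f)$ be the $k$th Pontrjagin number of the bundle over $S^{2m}$ with clutching function $\Omega(f)$. Here $S^{2m}$ is oriented so that the Euler number is given by $\ev$. Let $S_k$ be the $k$th elementary symmetric polynomial.

\begin{prop}\label{prop:fixed}
Let $n=2m-1\ge5$, and let $\pi\colon S^n\to M$ be the quotient map of a free smooth $\Gamma$-action. Suppose that there is an immersion $\kappa_0\colon M\lo\R^{n+1}$. Then $f$ is regularly homotopic to some $\kappa\circ\pi$ if and only if $d\mid D(f)$ and the stable classes of $f$ and $\kappa_0\circ\pi$ agree modulo $d\pi_n(\SO)$.

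For $m$ odd, the second condition is automatic. For $m=2k$ and $M=L(d;q_1,\dots,q_m)$, it can be replaced by
\[
q_1\cdots q_m\,P(f)\equiv-S_k(q_1^2,\dots,q_m^2)\pmod d .
\]
\end{prop}
\begin{proof}
By Theorem~\ref{thm:main}(c), $\Gamma$ satisfies the hypothesis of Lemma~\ref{lem:destab}. Maps $M\to S^n\to\SO$ change the stable class of $\kappa_0\circ\pi$ by arbitrary elements of $d\pi_n(\SO)$, so that lemma gives sufficiency. For $m$ odd, $d$ is odd and $\pi_n(\SO)$ has order at most $2$, so nothing remains to be proved.

Let $m=2k$. Then $\Gamma$ is cyclic and $\pi_n(\SO)\cong\Z$. We have $H^{4j-1}(M;\Z)=0$ for $4j-1<n$. So, after inverting $2$, the group $[M,\SO]$ is generated by maps factoring through the collapse $M\to S^n$. Hence the stable class of $\kappa\circ\pi$ is independent of $\kappa$ modulo the odd part of $d$. If $d$ is even, its parity is fixed by \eqref{eq:parity}. This proves necessity.

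For a lens space, $Y=M\cup_\pi D^{2m}$ is the $2m$-skeleton of $B\Gamma$. The group $H^{2m}(Y)\cong\Z_d$ is generated by $x^m$, where $x=c_1(t)$. The flat bundle $V=\bigoplus t^{q_i}$ on $Y$ restricts to $\epsilon^1\oplus TM$. The framing of $\kappa$ exhibits $V$ as the pullback of the bundle over $Y/M=S^{2m}$ clutched by $\pm\Omega(\kappa\circ\pi)$. Thus, for some generator $u$ of $H^{2m}(Y)$,
\[
q_1\cdots q_m\,x^m=(D(\kappa\circ\pi)-1)u=-u,\qquad
S_k(q_1^2,\dots,q_m^2)\,x^m=P(\kappa\circ\pi)u .
\]
This gives the congruence for $\kappa\circ\pi$.

Conversely, by Bott's integrality theorem, $P(f)$ is $\pm(m-1)!$ or $\pm2(m-1)!$ times the stable class. This factor is a unit modulo the odd part of $d$, by (ii). Together with \eqref{eq:parity}, the congruence therefore determines the stable class modulo $d$.
\end{proof}

\end{document}
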